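\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{{\bf Lusin-type truncation and sharp weak $L^1$-estimates}}

\centerline{{\bf for stationary Fokker--Planck--Kolmogorov equations}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove that a stationary probability measure $\mu$ for the
Ornstein--Uhlenbeck operator perturbed by a $\mu$-integrable vector field $v$
coincides, outside a set of measure at most $\|v\|_{L^1(\mu)}/\lambda$, with a stationary
measure for a perturbation bounded by~$\lambda$. As a consequence, the logarithmic gradient
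of the density of $\mu$, which need not be integrable, satisfies the weak type $(1,1)$
inequality with the best possible constant~$1$. Both results hold in infinite dimensions.
The diffusion matrix can be truncated in the same way. This shows that a stationary measure
of an infinite-dimensional diffusion with an arbitrary measurable nondegenerate diffusion
operator $A$ is absolutely continuous with respect to the Gaussian measure once $|v|$ and
the Hilbert--Schmidt norm of $A-I$ are integrable.

\vskip .1in

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\mathbb{R}^d$ and let $b$ be a Borel vector field,
locally integrable with respect to~$\mu$, such that
\begin{equation}\label{eq1}
\Delta\mu-{\rm div}\,(b\mu)=0
\end{equation}
in the sense of distributions. Then $\mu$ has a Lebesgue density $\varrho$
(see \cite{BKR01}, \cite{BKRS}). The basic regularity result for this stationary
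Fokker--Planck--Kolmogorov equation, due to Bogachev and R\"ockner~\cite{BR95}, states that
$\|\nabla\varrho/\varrho\|_{L^2(\mu)}\le \|b\|_{L^2(\mu)}$. If $b(x)=-x+v(x)$ and $f$ is the density
of $\mu$ with respect to the standard Gaussian measure~$\gamma$, the corresponding bound is
\begin{equation}\label{L2}
\|\nabla f/f\|_{L^2(\mu)}\le \|v\|_{L^2(\mu)},
\end{equation}
and it remains true on the Wiener space. For bounded $v$ much more is available: the
solution exists and is unique (\cite{Shig}, \cite{BR95}), and $f$ and $|\nabla f|$ are
$\gamma$-integrable to all powers~\cite{BKS}.

Far less has been known under the natural assumption $|v|\in L^1(\mu)$.
Bogachev, Popova and Shaposhnikov \cite{BPS} showed that the $L^1$-version of (\ref{L2})
is false already in the plane, where $f$ can fail to have a Sobolev gradient.
Bogachev, Shaposhnikov and Shaposhnikov \cite{BSS} proved a dimension-free bound on the integral
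of $f(\log(f+1))^\alpha$ for $\alpha<1/4$ and deduced that $\mu\ll\gamma$ in infinite
dimensions. To our knowledge, no substitute for the gradient bound (\ref{L2}) has been found
in this case.

We show that the integrable case reduces to the bounded one. For every $\lambda>0$
there are a field $\widetilde v$ with $|\widetilde v|\le\lambda$, a probability solution
$\widetilde\mu$ for the drift $-x+\widetilde v$ and a set $E$ such that
$$
\widetilde\mu=\mu \ \hbox{ and } \ \widetilde v=v \ \hbox{ outside } E,
\qquad
\mu(E)\le \frac1\lambda\int_E|v|\,d\mu .
$$
From this we obtain the $L^1$-counterpart of (\ref{L2}): the density has an approximate
gradient, and
\begin{equation}\label{weak}
\mu\bigl(|\nabla f|/f>t\bigr)\le \frac{\|v\|_{L^1(\mu)}}{t},\quad t>0.
\end{equation}
This is exactly what Chebyshev's inequality would give if the false $L^1$-estimate were true.
Both constants are optimal, and both results hold in infinite dimensions.

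The truncation also applies to a nonconstant diffusion matrix~$A$. In $\mathbb{R}^d$,
nondegeneracy of $A$ alone implies that the solution is absolutely continuous~\cite{BKR01};
see \cite{DPR} for general systems. The infinite-dimensional results known to us, such as
those of~\cite{BKR96}, require uniform ellipticity and some smoothness of~$A$. In Section~3 we
remove both requirements: if $|v|$ and the Hilbert--Schmidt norm of $A-I$ are $\mu$-integrable,
then the singular part of $\mu$ is carried by the set where $A$ is not positive definite.
For $A=I$ this is the absolute continuity theorem of~\cite{BSS}.

The classical Lusin-type truncations (see \cite{Liu} and, for a differential constraint,
\cite{BDS}) use coverings and depend on the dimension. We use an obstacle problem instead.
Decompositions of $L^1$-data by obstacle problems go back to Brezis and Strauss~\cite{BrSt}.
Ouyang, Spector and Stockdale \cite{OSS} discovered that they give a dimension-free weak type
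bound for the Riesz transform. Gaussian versions followed in \cite{CCLZ} and~\cite{GM}, and
the sharp weak type constant $1$ for the Helmholtz projection was found in~\cite{BSD}.
We take from this line of work the idea of writing the bad part of the data as a differential
operator applied to a function that vanishes outside a small set. The results just cited
concern linear operators, a fixed truncation height and a fixed reference measure. In our
situation they lead to bounds on $\gamma(|\nabla f|>t)$ and do not give~(\ref{weak}), where both the
level and the measure involve the solution. The new point is to take for the height the
density of the truncated solution itself, so that the obstacle problem is coupled with a
Fokker--Planck--Kolmogorov equation. We have no stability estimate for this nonlinear system,
and we reach integrable data and infinite dimensions by successive truncations at slowly
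increasing heights.

\section{Main results}

Let $B$ be a diagonal matrix with entries $\beta_i\ge\beta>0$, the main example being $B=I$, and let
$\gamma$ be the centered Gaussian measure with covariance~$B^{-1}$. For matrices, $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ denote the Hilbert--Schmidt norm and inner product. We write
$\|\cdot\|_p$ for the norm of $L^p(\gamma)$ and $W^{p,k}(\gamma)$ for the Sobolev class with $k$
derivatives in~$L^p(\gamma)$. For a Borel field $v$ and a Borel mapping $A$ with values in
symmetric matrices, set
$$
L_{A,v}\varphi=\langle A,\nabla^2\varphi\rangle+\langle v-Bx,\nabla\varphi\rangle .
$$
The equation $L_{A,v}^*\mu=0$ always includes the assumption $|v|,|A-I|\in L^1(\mu)$, and means that
$\int L_{A,v}\varphi\,d\mu=0$ for all $\varphi\in C_0^\infty(\mathbb{R}^d)$.

Everything in this paper rests on the next theorem and its version for signed solutions.

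\begin{theorem}\label{t1}
Let $\mu=f\cdot\gamma$ be a probability measure and let $\lambda>0$.

{\rm(i)} If $L_{I,v}^*\mu=0$, then there exist a Borel set $E$, a Borel field $\widetilde v$ with
$|\widetilde v|\le\lambda$ and a probability solution $\widetilde\mu=\widetilde f\cdot\gamma$ to
$L_{I,\widetilde v}^*\widetilde\mu=0$ such that, outside~$E$, we have $\widetilde f=f$ $\gamma$-a.e.
and $\widetilde v=v$ $\mu$-a.e., and
\begin{equation}\label{e1}
\mu(E)=\widetilde\mu(E)\le\frac1\lambda\int_E|v|\,d\mu .
\end{equation}

{\rm(ii)} Let $L_{A,v}^*\mu=0$ and $0<\varepsilon<1$, and set
$\Phi(A,v)=(\lambda^{-2}|v|^2+\varepsilon^{-2}|A-I|^2)^{1/2}$. Then there exist a Borel set $E$,
coefficients with $\Phi(\widetilde A,\widetilde v)\le1$ and a probability solution
$\widetilde\mu=\widetilde f\cdot\gamma$ to $L_{\widetilde A,\widetilde v}^*\widetilde\mu=0$ such that,
outside~$E$, we have $\widetilde f=f$ $\gamma$-a.e. and $(\widetilde A,\widetilde v)=(A,v)$ $\mu$-a.e., and
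$$
\mu(E)=\widetilde\mu(E)\le\int_E\Phi(A,v)\,d\mu .
$$
Moreover, $\|\widetilde f\|_2$ is bounded by a number depending only on $\lambda,\varepsilon,\beta$.
\end{theorem}

We say that $f$ has an {\it approximate gradient} if there are $g_k\in W^{2,1}(\gamma)$ with
$\mu(f\ne g_k)\to0$, and we then put $\nabla f=\nabla g_k$ on $\{f=g_k\}$. The gradients of two
Sobolev functions agree a.e. where the functions agree. Hence $\nabla f$ is well defined
$\mu$-a.e. It coincides with the Sobolev gradient if $f\in W^{1,1}(\gamma)$, and with the
approximate gradient of geometric measure theory.

\begin{theorem}\label{t2}
{\rm(i)} If a probability measure $\mu=f\cdot\gamma$ satisfies $L_{I,v}^*\mu=0$, then $f$ has an
approximate gradient and {\rm(\ref{weak})} holds.

{\rm(ii)} If a probability measure $\mu=\varrho\,dx$ satisfies {\rm(\ref{eq1})} with $|b|\in L^1(\mu)$, then
$\varrho$ is approximately differentiable $\mu$-a.e. and
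$$
\mu\bigl(|\nabla\varrho|/\varrho>t\bigr)\le\frac{\|b\|_{L^1(\mu)}}{t},\quad t>0.
$$
\end{theorem}

The constant $1$ cannot be lowered in any of these inequalities. For a constant $v\ne0$, a
shift of $\gamma$ is a solution with $\nabla f/f=v$, and it suffices to let $\lambda$ and $t$ increase
to~$|v|$. For Theorem~\ref{t2}(ii) take $\varrho=ce^{-|x|}$ and $b=\nabla\varrho/\varrho$.

We prepare the proofs with three lemmas. Let $N=-L_{I,0}$ and let
$$
T_t\varphi(x)=e^{-tN}\varphi(x)=\int\varphi\bigl(e^{-tB}x+(I-e^{-2tB})^{1/2}y\bigr)\,\gamma(dy).
$$
We use the following standard facts (see \cite{BGL}, \cite{B98}). The operator $N$ is
self-adjoint in $L^2(\gamma)$ with domain $W^{2,2}(\gamma)$ and compact resolvent, and its kernel
consists of constants. Both $C_0^\infty$ and the polynomials are cores, and
\begin{equation}\label{boch}
\|\nabla\varphi\|_2^2=\int\varphi N\varphi\,d\gamma,\qquad \|\nabla^2\varphi\|_2\le\|N\varphi\|_2 .
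\end{equation}
Hypercontractivity gives $\|T_t\varphi\|_2\le\|\varphi\|_p$ for $p=1+e^{-2\beta t}$.

Let $\mathcal{T}$ be the space of all $\varphi\in C_b^\infty(\mathbb{R}^d)$ for which $N\varphi$ is bounded.
It is invariant under $T_t$ and $(1+N)^{-1}$. Fix $\zeta\in C_0^\infty$ with $0\le\zeta\le1$, equal to $1$ on
the unit ball, and put $\zeta_R(x)=\zeta(x/R)$. For $\varphi\in\mathcal{T}$, the functions $\zeta_R\varphi$,
their first two derivatives and $N(\zeta_R\varphi)$ converge boundedly and pointwise as $R\to\infty$.
Thus, our integral identities extend from $C_0^\infty$ to~$\mathcal{T}$.

Fix $\lambda>0$ and $\varepsilon\in[0,1)$. Let $K$ be the Euclidean space of pairs $(h,U)$, where
$h\in\mathbb{R}^d$ and $U$ is a symmetric matrix, and set
$$
\mathcal{D}\varphi=(\lambda\nabla\varphi,\varepsilon\nabla^2\varphi),\qquad J(h,U)=(Bh,BU+UB).
$$
The operator $J$ is symmetric, $J\ge\beta$, and direct differentiation gives
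\begin{equation}\label{comm}
\mathcal{D}N=(N+J)\mathcal{D},\qquad \mathcal{D}T_t=e^{-tJ}T_t\mathcal{D}.
\end{equation}
We call a pair $(f,W)\in L^1(\gamma)\times L^1(\gamma,K)$ {\it admissible} if
\begin{equation}\label{adm}
\int fN\varphi\,d\gamma=\int\langle W,\mathcal{D}\varphi\rangle\,d\gamma
\quad\forall\,\varphi\in\mathcal{T}.
\end{equation}
Here $f$ may change sign. Admissible pairs form a Banach space with the norm
$\|(f,W)\|=\|f\|_1+\|W\|_1$. For square integrable pairs, (\ref{adm}) extends to all
$\varphi\in W^{2,2}(\gamma)$.

The first lemma is a Cordes-type perturbation argument (cf.~\cite{Cor}).

\begin{lemma}\label{l1}
There is a number $C_1\ge1$, depending only on $\lambda,\varepsilon,\beta$, such that every Borel
mapping $a\colon\mathbb{R}^d\to K$ with $|a|\le1$ defines a mapping $P_a$ of the set
$$
\mathcal{G}=\{g\ge0\colon \|g\|_1=1,\ \|g\|_2\le C_1\}
$$
into itself with the following properties. If $P_ag=g$, then the pair $(g,ga)$ is admissible.
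If $a_k\to a$ in measure and $g_k\to g$ weakly in $L^2(\gamma)$, then $P_{a_k}g_k\to P_ag$ weakly.
\end{lemma}
\begin{proof}
Let $\kappa=\lambda^2/(2-2\varepsilon^2)$ and $q=((1+\varepsilon^2)/2)^{1/2}<1$. For $s\ge\kappa$, by
(\ref{boch}) and the spectral theorem, the operator
$Q_s\psi=\langle a,\mathcal{D}(s+N)^{-1}\psi\rangle$ in $L^2(\gamma)$ satisfies
$$
\|Q_s\|^2\le\sup_{z\ge0}\frac{\lambda^2z+\varepsilon^2z^2}{(s+z)^2}
\le\frac{\lambda^2}{4s}+\varepsilon^2\le q^2 .
$$
Hence $s+N-\langle a,\mathcal{D}\,\cdot\rangle$ has the inverse $R_s=(s+N)^{-1}(I-Q_s)^{-1}$, and
$\|R_s\|\le(\kappa(1-q))^{-1}$. If $a_k\to a$ in measure, then the corresponding operators $Q_s$, and
therefore $R_s$, converge strongly. We set $P_a=\kappa R_\kappa^*$. The two stated properties follow,
and $P_a$ preserves integrals because $\kappa R_\kappa1=1$.

We claim that $R_\kappa$ preserves positivity. By the strong convergence we may assume that
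$a=(a_1,a_2)$ is smooth and has compact support. Let $\psi\ge0$, $u=R_s\psi$, $u_-=\min(u,0)$.
Multiplying the equation for $u$ by $u_-$, integrating by parts and using
$I+\varepsilon a_2\ge(1-\varepsilon)I$, we get
$$
s\|u_-\|_2^2+(1-\varepsilon)\|\nabla u_-\|_2^2\le C(a)\|u_-\|_2\|\nabla u_-\|_2 .
$$
So $R_s$ preserves positivity for large~$s$. The expansion
$R_{s-\sigma}=\sum_{n\ge0}\sigma^nR_s^{n+1}$, valid for $0\le\sigma<\kappa(1-q)$ and
$s-\sigma\ge\kappa$, carries this property down to $s=\kappa$ in finitely many steps.

Finally, $P_a=(I-Q_\kappa^*)^{-1}\int_0^\infty\kappa e^{-\kappa s}T_s\,ds$. Split the integral at
$t=(1-q)/(4\kappa)$. With $p=1+e^{-2\beta t}<2$, hypercontractivity and the inequalities of H\"older
and Young give
$$
\|P_ag\|_2\le\frac{\kappa t\|g\|_2+\|g\|_p}{1-q}\le\frac12\|g\|_2+\frac{C_1}2\|g\|_1
$$
for a suitable $C_1(\lambda,\varepsilon,\beta)\ge1$. Thus, $P_a(\mathcal{G})\subset\mathcal{G}$.
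\end{proof}

The next lemma solves the coupled obstacle problem for square integrable data.

\begin{lemma}\label{l2}
Let $(f,W)$ be a square integrable admissible pair with $\int f\,d\gamma=1$ and let $0<r\le1$. There
exist an admissible pair $(g,M)$ with $g\in\mathcal{G}$, $|M|\le rg$, and a mapping
$Z\in W^{2,2}(\gamma,K)$ such that
\begin{equation}\label{Z}
W-M=(N+J)Z,\qquad
\int(f-g)\psi\,d\gamma=\int\langle Z,\mathcal{D}\psi\rangle\,d\gamma\quad\forall\,\psi\in\mathcal{T}.
\end{equation}
Outside the set $E=\{Z\ne0\}$ we have $(g,M)=(f,W)$ a.e., and
\begin{equation}\label{kato}
r\int_Eg\,d\gamma+\beta\|Z\|_1\le\int_E|W|\,d\gamma .
\end{equation}
\end{lemma}
\begin{proof}
For $\eta>0$ and $z\in K$ let $S_\eta(z)=z(\eta^2+|z|^2)^{-1/2}$. The operator $(N+J)^{-1}$ is compact
in $L^2(\gamma,K)$, so the image $\mathcal{Z}$ of the closed ball of radius $\|W\|_2+C_1$ is convex and
compact. Give $\mathcal{Z}$ the norm topology and $\mathcal{G}$ the weak topology. By Lemma~\ref{l1},
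$$
(Z,g)\mapsto\bigl((N+J)^{-1}(W-rgS_\eta(Z)),\ P_{rS_\eta(Z)}\,g\bigr)
$$
is a continuous mapping of the metrizable convex compact set $\mathcal{Z}\times\mathcal{G}$ into itself.
By the Schauder--Tychonoff theorem it has a fixed point $(Z_\eta,g_\eta)$. With
$M_\eta=rg_\eta S_\eta(Z_\eta)$, the pair $(g_\eta,M_\eta)$ is admissible and $(N+J)Z_\eta=W-M_\eta$.

Along a sequence $\eta\to0$ we have $(g_\eta,M_\eta)\to(g,M)$ weakly in~$L^2$, and
$Z_\eta\to Z=(N+J)^{-1}(W-M)$ in $L^2$ and a.e. The pair $(g,M)$ is admissible, and by convexity
$g\in\mathcal{G}$ and $|M|\le rg$. On $E$ the bounded mappings $S_\eta(Z_\eta)$ converge a.e. to
$Z/|Z|$, whence
\begin{equation}\label{M}
M=rg\,Z/|Z|\quad\hbox{a.e. on }E.
\end{equation}

For every polynomial $\varphi$, (\ref{adm}) and (\ref{comm}) give
$$
\int(f-g)N\varphi\,d\gamma=\int\langle(N+J)Z,\mathcal{D}\varphi\rangle\,d\gamma
=\int\langle Z,\mathcal{D}N\varphi\rangle\,d\gamma .
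$$
Every polynomial has the form $N\varphi+{\rm const}$, and $\int(f-g)\,d\gamma=0$. Hence the second
identity in (\ref{Z}) holds for polynomials, and so for all $\psi\in W^{2,2}(\gamma)$. It says that
$f-g$ is obtained from $Z$ by a differential operator of order at most two with smooth
coefficients, and the same is true of $W-M$. Since $Z$ belongs to $W^{2,2}_{loc}$, its first and
second derivatives vanish a.e. on $\{Z=0\}$. Therefore, $(g,M)=(f,W)$ a.e. outside~$E$.

The mapping $S_\eta$ is the gradient of a convex function, so
$$
\int\langle NZ,S_\eta(Z)\rangle\,d\gamma
=\sum_i\int\langle\partial_iZ,\partial_i(S_\eta(Z))\rangle\,d\gamma\ge0 .
$$
We multiply the first identity in (\ref{Z}) by $S_\eta(Z)$, integrate and let $\eta\to0$. Using
$J\ge\beta$ and (\ref{M}), we obtain~(\ref{kato}).
\end{proof}

\begin{lemma}\label{l3}
Every admissible pair $(f,W)$ is a limit of square integrable admissible pairs $(f_j,W_j)$ with
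$\int f_j\,d\gamma=\int f\,d\gamma$.
\end{lemma}
\begin{proof}
By (\ref{comm}), the operator $U_t(f,W)=(T_tf,e^{-tJ}T_tW)$ preserves admissibility, and
$U_t(f,W)\to(f,W)$ as $t\to0$. So it suffices to approximate $U_t(f,W)$ for a fixed $t>0$. Take
$Y_k\in L^2(\gamma,K)$ converging to $W$ in~$L^1$. By (\ref{boch}), the spectral gap and the Riesz
theorem, there are $h_k\in L^2(\gamma)$ with the same integral as $f$ such that the pairs $(h_k,Y_k)$ are
admissible. For $\varphi\in C_0^\infty$ we have
$$
\int(f-h_k)T_t\varphi\,d\gamma=\int_t^\infty\!\!\int(f-h_k)NT_s\varphi\,d\gamma\,ds
=\int_t^\infty\!\!\int\langle W-Y_k,\mathcal{D}T_s\varphi\rangle\,d\gamma\,ds .
$$
The formula for $T_t$ gives $\|\mathcal{D}T_t\varphi\|_\infty\le C\|\varphi\|_\infty$ with $C$ independent
of~$\varphi$. By (\ref{comm}),
$\|\mathcal{D}T_s\varphi\|_\infty\le Ce^{-\beta(s-t)}\|\varphi\|_\infty$ for $s\ge t$. Hence
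$\|T_t(f-h_k)\|_1\le C\beta^{-1}\|W-Y_k\|_1$, and $U_t(h_k,Y_k)\to U_t(f,W)$.
\end{proof}

\begin{proposition}\label{p1}
For every admissible pair $(f,W)$ with $\int f\,d\gamma=1$, there exist an admissible pair $(g,M)$ with
$g\in\mathcal{G}$, $|M|\le g$, and a Borel set $E$ such that $(g,M)=(f,W)$ a.e. outside $E$ and
\begin{equation}\label{mass}
\int_Ef\,d\gamma=\int_Eg\,d\gamma\le\int_E|W|\,d\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Let $\tau\in(0,1)$ and $r_j=1-\tau2^{-j}$, $j\ge0$. By Lemma~\ref{l3} choose square integrable
admissible pairs with $\int f_j\,d\gamma=1$ and $\|(f_j,W_j)-(f,W)\|\le\tau^24^{-j}$. Then
$$
\delta_j:=\|(f_j,W_j)-(f_{j-1},W_{j-1})\|\le5\tau^24^{-j},\quad j\ge1.
$$
Put $(f_0',W_0')=(f_0,W_0)$. Inductively, let $g_j,M_j,Z_j,E_j$ be given by Lemma~\ref{l2} for the pair
$(f_j',W_j')$ and the height $r_j$, and put
$$
(f_{j+1}',W_{j+1}')=(g_j,M_j)+(f_{j+1},W_{j+1})-(f_j,W_j).
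$$
The functions $f_j'$ and $g_j$ have integral $1$ and agree outside~$E_j$. So they have the same
integral $m_j$ over~$E_j$. For $j\ge1$ it follows that
$\int_{E_j}g_{j-1}\,d\gamma\le m_j+\|f_j-f_{j-1}\|_1$, and (\ref{kato}) yields
$$
r_jm_j\le\int_{E_j}|W_j'|\,d\gamma
\le r_{j-1}\int_{E_j}g_{j-1}\,d\gamma+\|W_j-W_{j-1}\|_1\le r_{j-1}m_j+\delta_j .
$$
Since $r_j-r_{j-1}=\tau2^{-j}$, we get $m_j\le5\tau2^{-j}$. The difference
$(g_j,M_j)-(g_{j-1},M_{j-1})$ equals $(f_j,W_j)-(f_{j-1},W_{j-1})$ outside~$E_j$. On $E_j$ each of its
two components is bounded by $g_j+g_{j-1}$. Hence its norm is at most
$4m_j+3\delta_j\le35\tau2^{-j}$. Thus, $(g_j,M_j)$ converges to an admissible pair $(g,M)$ with
$g\in\mathcal{G}$, $|M|\le g$ and $\|g-g_j\|_1\le35\tau2^{-j}$.

Let $E=\bigcup_{j\ge0}E_j$. By induction, $(g_j,M_j)=(f_j,W_j)$ a.e. outside~$E$ for all~$j$. So
$(g,M)=(f,W)$ a.e. there, which also gives the equality in~(\ref{mass}). Next,
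$$
\int_Eg\,d\gamma\le\sum_{j\ge0}(m_j+35\tau2^{-j})\le m_0+75\tau\le r_0m_0+76\tau,
$$
and by (\ref{kato}) for $j=0$ we obtain
$$
\int_Eg\,d\gamma\le\int_E|W|\,d\gamma+77\tau-\beta\|Z_0\|_1 .
$$
If $\beta\|Z_0\|_1\ge77\tau$ for some $\tau$, the proof is complete.

Otherwise $\|Z_0\|_1\to0$ as $\tau\to0$. By (\ref{Z}), the integrals of $f_0-g_0$ and of the
components of $W_0-M_0$ against any function from $\mathcal{T}$ then tend to zero. The pairs $(g_0,M_0)$
lie in the set $\{(g,M)\colon g\in\mathcal{G},\ |M|\le g\}$, which is weakly compact in~$L^2$, and
$(f_0,W_0)\to(f,W)$. So $(f,W)$ itself lies in this set, and we take $(g,M)=(f,W)$ and $E=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
In case (i) take $\varepsilon=0$ and $W=(fv/\lambda,0)$. In case (ii) take
$W=(fv/\lambda,f(A-I)/\varepsilon)$. The equation for $\mu$ means that $(f,W)$ is admissible. Apply
Proposition~\ref{p1}, write $M=(ga_1,ga_2)$ with $|(a_1,a_2)|\le1$, and set $\widetilde f=g$,
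$\widetilde v=\lambda a_1$, $\widetilde A=I+\varepsilon a_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) We prove slightly more. Let $\mu=f\cdot\gamma$ be a probability measure and let $w$ be a
$\gamma$-integrable field with $\int fN\varphi\,d\gamma=\int\langle w,\nabla\varphi\rangle\,d\gamma$ for
all $\varphi\in\mathcal{T}$. We claim that
\begin{equation}\label{gen}
t\,\mu\bigl(|\nabla f|/f>t\bigr)\le\|w\|_1 .
\end{equation}
Assertion (i) is the case $w=fv$.

Proposition~\ref{p1} with $\varepsilon=0$ and $W=(w/\lambda,0)$ gives a set $E$ and a probability solution
$\widetilde\mu=g\cdot\gamma$ with $g\in L^2(\gamma)$ for a field $|\widetilde v|\le\lambda$. Outside $E$ we
have $g=f$ and $g\widetilde v=w$, and $\lambda\mu(E)=\lambda\widetilde\mu(E)\le\int_E|w|\,d\gamma$.
In particular, $\|g\widetilde v\|_1\le\|w\|_1$. Since
$|\int gN\varphi\,d\gamma|\le\lambda\|g\|_2\|\nabla\varphi\|_2$ on a core of~$N$, we have
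$g\in W^{2,1}(\gamma)$. As $\lambda$ is arbitrary, $f$ has an approximate gradient.

The identity $\int\langle\nabla g-g\widetilde v,\nabla\varphi\rangle\,d\gamma=0$ holds for all
$\varphi\in W^{2,1}(\gamma)$. As in \cite{BR95}, take $\varphi=\log(g+s)$ and let $s\to0$. For
$\xi=\nabla g/g$ this gives
\begin{equation}\label{fish}
\int|\xi|^2\,d\widetilde\mu=\int\langle\xi,\widetilde v\rangle\,d\widetilde\mu
\le\int|\widetilde v|^2\,d\widetilde\mu\le\lambda\|w\|_1 .
\end{equation}
Chebyshev's inequality with $\lambda=t$ would now give (\ref{gen}) with the factor~$2$. To remove it
we use the equality in (\ref{fish}), as the orthogonality of the Helmholtz projection is used
in~\cite{BSD}. Choose $\lambda=2t$ and set $u=t^{-1}\langle\xi,\xi-\widetilde v\rangle$, so that
$\int u\,d\widetilde\mu=0$. We have
$$
u\ge t^{-1}|\xi|(|\xi|-|\widetilde v|)\ge-|\widetilde v|^2/(4t)\ge-|\widetilde v|/2\ge-t .
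$$
The function $z\mapsto z(z-|\widetilde v|)$ increases for $z\ge t$, so $u\ge t-|\widetilde v|$ wherever
$|\xi|>t$. Thus, $u+2t\ge t$ and $u+|\widetilde v|\ge tI_{\{|\xi|>t\}}$. Integrating the first inequality
over $E$ and the second over its complement $E^c$, we get
$$
t\widetilde\mu(E)+t\widetilde\mu(\{|\xi|>t\}\setminus E)
\le2t\widetilde\mu(E)+\int_{E^c}|w|\,d\gamma\le\|w\|_1 .
$$
Outside $E$ we have $\widetilde\mu=\mu$ and $\xi=\nabla f/f$, so (\ref{gen}) follows.

(ii) Let $\varrho_R=\zeta_R\varrho$ and $h_R=(\Delta\zeta_R+\langle b,\nabla\zeta_R\rangle)\varrho$. By
(\ref{eq1}) we have $\int h_R\,dx=0$. Writing
$\varphi(x)-\varphi(0)=\int_0^1\langle x,\nabla\varphi(sx)\rangle\,ds$, we obtain
$$
\int\varphi h_R\,dx=\int\langle\nabla\varphi,G_R\rangle\,dx,\qquad
G_R(y)=y\int_0^1s^{-d-1}h_R(y/s)\,ds,
$$
$$
\int|G_R|\,dx\le\int|x|\,|h_R|\,dx\le\frac CR+C\int_{|x|\ge R}|b|\,d\mu\to0\quad\hbox{as }R\to\infty .
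$$
Testing (\ref{eq1}) with $\zeta_R\varphi$ gives $\Delta\varrho_R={\rm div}\,w_R$, where
$w_R=(\zeta_Rb+2\nabla\zeta_R)\varrho+G_R$. Take $B=\beta I$. Then
$\int\varrho_RN\varphi\,dx=\int\langle w_R+\beta x\varrho_R,\nabla\varphi\rangle\,dx$. The inequality
(\ref{gen}) is homogeneous, so it applies to the measure $\varrho_R\,dx$. It shows that $\varrho_R$ is
approximately differentiable a.e. on $\{\varrho_R>0\}$ and
$$
t\int_{\{|\nabla\varrho_R/\varrho_R+\beta x|>t\}}\varrho_R\,dx
\le\int\bigl(|w_R|+\beta|x|\varrho_R\bigr)\,dx .
$$
We let $\beta\to0$ and then $R\to\infty$, and apply Fatou's lemma.
\end{proof}

Other estimates pass from bounded to integrable drifts in the same way. Part (i) below raises
the exponent of \cite{BSS} from $1/4$ to any $\alpha<1/2$; the value $1/2$ is obtained here only in
the weak form. Part (iii) gives, for $1<p<2$, the Gaussian form of the $L^p$-estimate asked about
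in \cite{BPS} and~\cite{BKS}.

\begin{corollary}\label{c1}
Let $\mu=f\cdot\gamma$ be a probability solution to $L_{I,v}^*\mu=0$ and let $V=\|v\|_{L^1(\mu)}$.

{\rm(i)} For $s>1$ we have $\mu(\log f>s)\le\sqrt2\,V/\sqrt{\beta(s-1)}$.

{\rm(ii)} If $|v|\log(1+|v|)\in L^1(\mu)$, then $f\in W^{1,1}(\gamma)$.

{\rm(iii)} For $1<p<2$ we have $\|\nabla f/f\|_{L^p(\mu)}\le C(p)\|v\|_{L^p(\mu)}$.
\end{corollary}
\begin{proof}
Let $g=\widetilde f$ and $E$ be given by Theorem~\ref{t1}(i). By (\ref{fish}) and the logarithmic
Sobolev inequality,
$$
(s-1)\widetilde\mu(\log g>s)\le\int(g\log g-g+1)\,d\gamma\le\frac{\lambda V}{2\beta}.
$$
Adding $\mu(E)\le V/\lambda$ to the resulting bound and taking $\lambda^2=2\beta(s-1)$, we obtain~(i).

Next, set
$$
a(\lambda)=2\int_{|v|>\lambda/2}|v|\,d\mu,\qquad c(\lambda)=\frac1\lambda\int_{|v|\le\lambda}|v|^2\,d\mu .
$$
By (\ref{e1}) we have $\lambda\mu(E)\le(\lambda\mu(E)+a(\lambda))/2$. Together with (\ref{fish}) this gives
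\begin{equation}\label{ac}
\mu(E)\le\frac{a(\lambda)}\lambda,\qquad
\int\frac{|\nabla g|^2}g\,d\gamma\le\lambda\bigl(a(\lambda)+c(\lambda)\bigr).
\end{equation}
Hence $\lambda\mu(|\nabla f|/f>\lambda)\le2a(\lambda)+c(\lambda)$. Integration against
$p\lambda^{p-2}\,d\lambda$ proves~(iii).

For (ii), let $g_k$ and $E_k$ correspond to $\lambda=2^k$, $k\ge0$, and let $s_k=a(2^k)+c(2^k)$. Our
assumption gives $\sum_ks_k<\infty$. Outside $F_k=E_k\cup E_{k+1}$ we have $g_k=g_{k+1}=f$, so both
$g_k$ and $g_{k+1}$ have integral $\mu(F_k)$ over~$F_k$. By the Cauchy inequality and (\ref{ac}),
$$
\|\nabla g_{k+1}-\nabla g_k\|_1\le\int_{F_k}\bigl(|\nabla g_k|+|\nabla g_{k+1}|\bigr)\,d\gamma
\le3(s_k+s_{k+1}).
$$
Since $\|g_k-f\|_1\le2\mu(E_k)\to0$, the functions $g_k$ converge to $f$ in $W^{1,1}(\gamma)$.
\end{proof}

\begin{remark}
\rm
There is also a dimension-free Harnack inequality outside a small set. Let $B=I$. By the results of
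Ambrosio, Bru\`e and Trevisan~\cite{ABT}, for every $u\in W^{2,1}(\gamma)$ there is $G\ge0$ such that
$\|G\|_2\le C\|\nabla u\|_2$ with an absolute constant $C$ and
$|u(x)-u(y)|\le|x-y|(G(x)+G(y))$ for $x,y$ outside a null set. Apply this to $u=\sqrt g$, where
$g=\widetilde f$. By (\ref{fish}),
$\widetilde\mu(G>\lambda u)\le\lambda^{-2}\|G\|_2^2\le C^2V/(4\lambda)$. Hence, for $x,y$ outside a set
of $\mu$-measure at most $(1+C^2/4)V/\lambda$, we have
$$
\bigl|\sqrt{f(x)}-\sqrt{f(y)}\bigr|\le\lambda|x-y|\bigl(\sqrt{f(x)}+\sqrt{f(y)}\bigr).
$$
In particular, $f(x)\le9f(y)$ if $|x-y|\le1/(2\lambda)$.
\end{remark}

\section{Infinite-dimensional extensions}

Let $X=\mathbb{R}^\infty$ and $H=l^2$. Given numbers $\beta_i\ge\beta>0$, not necessarily bounded, let
$B={\rm diag}(\beta_i)$ and let $\gamma$ be the product of the centered Gaussian measures with
variances~$1/\beta_i$. For $B=I$ this is the usual model of an abstract Wiener space, with
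Cameron--Martin space~$H$ (see~\cite{B98}). Let $v\colon X\to H$ be Borel, and let $A(x)$ be symmetric
operators on $H$ with Borel entries $a_{ij}$ such that $A(x)-I$ is a Hilbert--Schmidt operator. As
before, $|\cdot|$ is the norm of $H$ or the Hilbert--Schmidt norm.

Denote by $\mathcal{FC}_0$ the union of the classes $C_0^\infty(\mathbb{R}^d)$, regarded as functions of the
first $d$ coordinates, and by $\mathcal{T}$ the union of the corresponding classes from Section~2. The
operators $N$, $T_t$ and $L_{A,v}$ act on these functions by the same formulas. For a finite measure
$\nu$, we define $T_t\nu$ by duality and write $\nu^s$ for the singular part of $\nu$ with respect
to~$\gamma$. The equation $L_{A,v}^*\mu=0$ means that
$$
|v|,\ |A-I|\in L^1(\mu),\qquad \int_XL_{A,v}\varphi\,d\mu=0\quad\forall\,\varphi\in\mathcal{FC}_0 .
$$
The identity again extends to~$\mathcal{T}$. The class $W^{p,1}(\gamma)$ is the completion of $\mathcal{T}$
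with respect to the norm $\|\varphi\|_p+\|\nabla\varphi\|_p$.

\begin{theorem}\label{t3}
Let $\mu$ be a Borel probability measure on $X$ with $L_{A,v}^*\mu=0$. Then the restriction of $\mu$ to
the set
$$
\{x\colon\langle A(x)h,h\rangle>0\ \hbox{ for all }h\in H\setminus\{0\}\}
$$
is absolutely continuous with respect to~$\gamma$.
\end{theorem}

We emphasize that $A$ need not be bounded, continuous or uniformly elliptic. None of the
assumptions can be dropped, even for constant coefficients. Indeed, for $B=I$ and a bounded
nonnegative diagonal~$A$, the Gaussian measure with mean $v$ and covariance $A$ satisfies the integral
identity. By Kakutani's theorem it is singular to $\gamma$ unless $v\in H$, $A-I$ is Hilbert--Schmidt
and $A$ is nondegenerate.

\begin{theorem}\label{t4}
Theorem~{\rm\ref{t1}}, Theorem~{\rm\ref{t2}(i)} and Corollary~{\rm\ref{c1}} hold on $X$ with the same
constants. The density $f$ exists automatically if $A$ is positive definite $\mu$-a.e., in particular
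if $A=I$.
\end{theorem}

For Theorem~\ref{t3} we need a bound on the singular part in which the first order terms play
no role.

\begin{lemma}\label{l4}
Let $\nu$ be a finite signed Borel measure on $X$ whose negative part is absolutely continuous with
respect to~$\gamma$. If
$$
\biggl|\int_XN\varphi\,d\nu\biggr|\le c_1\|\nabla\varphi\|_\infty+c_2\|\nabla^2\varphi\|_\infty
\quad\forall\,\varphi\in\mathcal{FC}_0,
$$
then $\nu^s(X)\le c_2$.
\end{lemma}
\begin{proof}
Fix $\lambda>0$, $\varepsilon\in(0,1)$ and $c>|\nu(X)|$. Let $h$ be the density of the negative part
of~$\nu$, and put
$$
\theta=c_1/\lambda+c_2/\varepsilon,\qquad m=c+\nu(X),\qquad \omega(c)=\|(h-c)^+\|_1 .
$$
Let $\nu_d$ be the projection of $\nu$ to~$\mathbb{R}^d$. By the Hahn--Banach and Riesz theorems, there is
a $K$-valued measure $\Omega$ on $\mathbb{R}^d$ of total variation at most $\theta$ such that
$\int N\varphi\,d\nu_d=\int\langle\mathcal{D}\varphi,d\Omega\rangle$ for $\varphi\in C_0^\infty(\mathbb{R}^d)$,
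and hence for $\varphi\in\mathcal{T}$. For $t>0$, let $f$ and $W$ be the Gaussian densities of
$T_t\nu_d+c\gamma$ and $e^{-tJ}T_t\Omega$ on~$\mathbb{R}^d$. By (\ref{comm}) the pair $(f,W)$ is admissible.
Also $\int f\,d\gamma=m$ and $\|W\|_1\le\theta$. Since $\nu+c\gamma\ge-(h-c)^+\cdot\gamma$, we have
$\|f^-\|_1\le\omega(c)$.

Applying Proposition~\ref{p1} to $(f,W)/m$, we find a set $E$ with $\int_Ef\,d\gamma\le\theta$, outside of
which $f$ equals a nonnegative function with $L^2$-norm at most~$C_1m$. Hence, for every continuous
$\varphi\colon\mathbb{R}^d\to[0,1]$,
$$
\int_XT_t\varphi\,d\nu\le\int\varphi f\,d\gamma\le C_1m\|\varphi\|_2+\theta+\omega(c).
$$
Let $t\to0$. The resulting bound on $\int\varphi\,d\nu$ does not involve~$d$. By approximation in
$L^1(|\nu|+\gamma)$, it extends to all Borel functions $\varphi\colon X\to[0,1]$. Taking the indicator of
a $\gamma$-null set carrying~$\nu^s$, we get $\nu^s(X)\le\theta+\omega(c)$. It remains to let
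$c,\lambda\to\infty$ and $\varepsilon\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
As in \cite{DPR}, we freeze the coefficients. Blow-up is not available here, so we localize by
cylindrical factors. This creates a zero order term, which is dealt with in Step~1.

Let $S$ be a positive definite symmetric $k\times k$ matrix, extended by the identity to the remaining
coordinates. The mapping $S$ preserves the class of $\gamma$-null sets. Let $\widehat\mu$ be the image of
$\mu$ under~$S^{-1}$.

{\it Step 1: $T_t\widehat\mu\ll\gamma$ for all $t>0$.}
Let $n\ge k$ and $\pi_n(x)=(x_{n+1},x_{n+2},\ldots)$. Testing the equation with functions of $\pi_n(x)$, we
see that the measure $\mu\circ\pi_n^{-1}=\widehat\mu\circ\pi_n^{-1}$ satisfies the hypothesis of
Lemma~\ref{l4} for the sequence $(\beta_i)_{i>n}$, with $c_2$ equal to
$$
\sigma_n=\int_X\Bigl(\sum_{i,j>n}(a_{ij}-\delta_{ij})^2\Bigr)^{1/2}d\mu .
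$$
By dominated convergence $\sigma_n\to0$. Hence $\widehat\mu=\mu'+\mu''$ with nonnegative measures such that
$\mu''(X)\le\sigma_n$ and $\mu'\circ\pi_n^{-1}\ll\gamma\circ\pi_n^{-1}$.

The measure $T_t\mu'$ is the image of $\mu'(dx)\gamma(dy)$ under $z=e^{-tB}x+(I-e^{-2tB})^{1/2}y$. The law of
$\pi_n(z)$ is absolutely continuous with respect to $\gamma\circ\pi_n^{-1}$. Given $x$ and $\pi_n(y)$, the
first $n$ coordinates of $z$ have a Lebesgue density. By Fubini's theorem $T_t\mu'\ll\gamma$. So the
singular part of $T_t\widehat\mu$ has mass at most $\sigma_n$ for every $n\ge k$, and therefore vanishes.

{\it Step 2: localization.}
The measure $\widehat\mu$ annihilates $L_{\widehat A,\widehat v}\varphi$ for
$\varphi\in C_0^\infty(\mathbb{R}^d)$, $d\ge k$, where
$$
\widehat A(y)=S^{-1}A(Sy)S^{-1},\qquad \widehat v(y)=S^{-1}v(Sy)+(B-S^{-1}BS)y .
$$
The last term involves only the first $k$ coordinates. Let $\chi\in C_0^\infty(\mathbb{R}^l)$, where $l\ge k$
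and $\chi\ge0$, and let $\rho=(\chi+L_{\widehat A,\widehat v}\chi)\cdot\widehat\mu$. This is a finite
measure. Substituting $\varphi=\chi\psi$, we obtain
\begin{multline}\label{loc}
\int_X(\psi+N\psi)\chi\,d\widehat\mu-\int_X\psi\,d\rho\\
=\int_X\bigl[\langle\chi\widehat v+2\widehat A\nabla\chi,\nabla\psi\rangle
+\chi\langle\widehat A-I,\nabla^2\psi\rangle\bigr]\,d\widehat\mu
\end{multline}
for $\psi\in C_0^\infty(\mathbb{R}^d)$, $d\ge l$. All coefficients here are integrable, so (\ref{loc}) holds
for all $\psi\in\mathcal{T}$.

Let $G=(1+N)^{-1}=\int_0^\infty e^{-t}T_t\,dt$. Since $\rho\ll\widehat\mu$, Step~1 gives $G\rho\ll\gamma$.
Hence the measure $\nu=\chi\cdot\widehat\mu-G\rho$ has an absolutely continuous negative part, and
$\nu^s=\chi\cdot\widehat\mu^s$. For $\varphi\in\mathcal{FC}_0$, take $\psi=\varphi-G\varphi=GN\varphi$
in~(\ref{loc}). The left-hand side becomes $\int N\varphi\,d\nu$. By (\ref{comm}),
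$\|\nabla\psi\|_\infty\le2\|\nabla\varphi\|_\infty$ and
$\|\nabla^2\psi\|_\infty\le2\|\nabla^2\varphi\|_\infty$. Lemma~\ref{l4} now gives
$$
\int_X\chi\,d\widehat\mu^s\le2\int_X\chi\,|\widehat A-I|\,d\widehat\mu .
$$
As $l$ and $\chi$ are arbitrary, $\widehat\mu^s\le2|\widehat A-I|\cdot\widehat\mu$. The measure
$\widehat\mu^s$ is the restriction of $\widehat\mu$ to a Borel set, so we conclude that
\begin{equation}\label{half}
|S^{-1}A(x)S^{-1}-I|\ge1/2\quad\hbox{for $\mu^s$-a.e. }x .
\end{equation}

{\it Step 3.}
For $\mu^s$-a.e. $x$, (\ref{half}) holds simultaneously for all $k$ and all $S$ with rational entries,
hence for all~$S$. Suppose that $A(x)$ is positive definite at such a point. Since $A(x)-I$ is compact,
$A(x)\ge cI$ for some $c\in(0,1]$. Let $\Pi_k$ be the projection onto the first $k$ coordinates and
$A_k=I+\Pi_k(A(x)-I)\Pi_k$. Then $A_k\ge cI$ and $|A_k-A(x)|\to0$. For $S=A_k^{1/2}$ the left-hand side
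of (\ref{half}) is at most $c^{-1}|A(x)-A_k|$, which is a contradiction for large~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
The last assertion follows from Theorem~\ref{t3}. Let $K$ now be the direct sum of $H$ and the space
of symmetric Hilbert--Schmidt operators, let $K_d\subset K$ be its $d$-dimensional analog from
Section~2, and define admissible pairs by~(\ref{adm}). Let $\mathbb{E}_d$ be the conditional expectation
with respect to $\gamma$ and the first $d$ coordinates, followed, for $K$-valued mappings, by the
projection onto~$K_d$. On $\mathcal{T}$ we have $\mathbb{E}_dN=N\mathbb{E}_d$ and
$\mathbb{E}_d\mathcal{D}=\mathcal{D}\mathbb{E}_d$. Hence every admissible pair on $\mathbb{R}^d$ is admissible
on~$X$, and the identities (\ref{Z}) also remain valid on~$X$.

Conversely, if $(f,W)$ is admissible on~$X$, then $(\mathbb{E}_df,\mathbb{E}_dW)$ is admissible on
$\mathbb{R}^d$ and tends to $(f,W)$ by the martingale convergence theorem. Together with Lemma~\ref{l3},
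this shows that in the proof of Proposition~\ref{p1} we can take for $(f_j,W_j)$ square integrable
admissible pairs on $\mathbb{R}^{d_j}$ with $d_0\le d_1\le\cdots$. At step $j$ we apply Lemma~\ref{l2} in
dimension~$d_j$. The rest of that proof uses only (\ref{Z}), (\ref{kato}), the coincidence of the pairs
outside $E_j$, completeness of $L^1$, weak compactness in $L^2$, and the fact that $C_1$ does not depend
on the dimension. So Proposition~\ref{p1} holds on~$X$.

Theorem~\ref{t1}, Theorem~\ref{t2}(i) and Corollary~\ref{c1} were derived from Proposition~\ref{p1}
using the chain rule and locality of the gradient, the logarithmic Sobolev inequality, and the
description of $W^{2,1}(\gamma)$ as the domain of $N^{1/2}$. These all hold on $X$, where $\mathcal{T}$ is a
core of~$N$.
\end{proof}

Finally, consider the stochastic equation
$$
d\xi(t)=\bigl(-B\xi(t)+v(\xi(t))\bigr)\,dt+\sqrt{2A(\xi(t))}\,dw(t)
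$$
in $\mathbb{R}^\infty$, where $w$ is a sequence of independent Wiener processes and the operators $A(x)$ are
positive definite. Suppose that it has a stationary weak solution with one-dimensional distribution
$\mu$, and that $|v|$ and $|A-I|$ are $\mu$-integrable. By It\^o's formula $L_{A,v}^*\mu=0$, so $\mu$ is
absolutely continuous with respect to the stationary distribution $\gamma$ of the linear equation. This
cannot be seen by comparing the laws of the two processes, which are mutually singular whenever
their quadratic variations differ almost surely. If the noise is additive, $A=I$, then the density of
$\mu$ also satisfies~(\ref{weak}). Outside a set of measure at most $\|v\|_{L^1(\mu)}/\lambda$, it is then
the density of a solution to the stationary equation with a perturbation bounded by~$\lambda$.

\end{document}
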